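\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumerate}

\newcommand{\V}{{\mathcal{V}}}
\newcommand{\Prob}{{\mathbb{P}}}
\DeclareMathOperator{\Rank}{{\mathbf{rank}}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A Square-Root Law: On the Number of Permanent Links That Enforce Consensus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ individuals who average their opinions according to an arbitrary time-varying chain. The rank $r$ of the chain is the size of its smallest \'eminence grise coalition, and consensus occurs unconditionally exactly when $r=1$. Bolouki, Malham\'e, Siami and Motee asked for the sparsest time-invariant chain whose addition makes a given chain ergodic, and suggested that its sparsity is related to the rank. We determine this relation up to absolute constants. Every chain of rank $r\geq2$ is made ergodic by fewer than $2\sqrt{(r-1)N}$ permanent links. Their weights may be any positive numbers, and only $r-1$ individuals need to listen through them. For every $r$ and $N$, some chain requires a constant fraction of that many links. In particular, a network of rank two may need on the order of $\sqrt N$ links, and never needs more. For chains with bounded intensities, the worst case is of order $r+\sqrt N$. The natural guess $r-1$ is exact for class-ergodic chains, and it suffices for all chains if the links may be switched off. The square-root law is also proved in discrete time.
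\end{abstract}

\section{Introduction}

This paper is about the amount of additional communication needed to bring a divided network to agreement. Opinions evolve by linear averaging, with weights given by an exogenous chain of intensity matrices on which no assumption is made. The chain is \textit{ergodic} if consensus occurs for all initial opinions and all initial times \cite{CS77}. When it is not, a designer may add \textit{permanent links}, each of which makes one individual listen to another with a constant weight forever. We ask how many such links are needed.

Since the model of \cite{DeGroot}, most of the literature has sought conditions under which a given chain is ergodic. Uniform connectivity is treated in \cite{JLM03,Moreau}, reciprocal interactions in \cite{HT13}, and the so-called Class $\mathcal P^*$ in \cite{TN14}. Rates of convergence remain under study \cite{OM26}. For chains subject to no assumption, the main structural tool is the Decomposition-Separation Theorem \cite{Sonin,BM16}. The addition of links, on the other hand, has been studied for fixed graphs, either to restore connectivity \cite{ET76} or to improve a spectral measure of performance \cite{GB06,SM18}. In those problems a new link never destroys connectivity.

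The closest work is that of Bolouki, Malham\'e, Siami and Motee \cite{BMSM}. They attached a \textit{rank} to every chain, and showed that it is the size of the smallest \'eminence grise coalition (EGC), that is, of the smallest group that can produce any desired consensus by choosing its own initial opinions. Their paper ends by asking for the sparsest time-invariant chain whose sum with a given chain is ergodic, and it anticipates a relationship between that \textit{sparsity index} and the rank. We know of no earlier answer. A chain of rank $r$ has $r$ camps that never merge, so one expects $r-1$ links to suffice. However, the camps may keep changing their members, and a new link can create disagreement where there was none: the sum of two ergodic chains need not be ergodic \cite[Remark 4]{BMSM}. It is therefore unclear whether a small rank allows any saving over the trivial bound $N-1$.

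We show that it does, and that the saving follows a square-root law. For all $2\leq r\leq N$, the largest sparsity index of a chain of rank $r$ on $N$ individuals is as follows, with absolute implied constants.
\begin{center}
\begin{tabular}{l|c|c}
Class of chains & Largest sparsity index & Theorems\\ \hline
all chains & $\Theta\big(\sqrt{(r-1)N}\big)$ & \ref{upper}, \ref{lower}\\
bounded intensities & $\Theta\big(r+\sqrt N\big)$ & \ref{upper-b}, \ref{lower}\\
class-ergodic chains & $r-1$ & \ref{class}
\end{tabular}
\end{center}
Thus no function of the rank alone bounds the sparsity index, even for bounded chains. Yet every network of rank $o(N)$ is repaired by $o(N)$ links, however weak they are and however wildly the network varies. After the repair, a single individual is an EGC.

The proofs use the coalescing walkers that are dual to the voter model \cite{HL75,Harris}. A permanent link disturbs the very walkers that it is meant to join. We avoid this circularity by fixing the listeners first and looking only at the first departure of each walker from its undisturbed path. The choice of links then becomes a hitting problem for sets of increasing sizes, which we solve by the alteration argument of \cite{Alon}. This is where the square root appears.

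Section \ref{notions} fixes the terminology and collects the facts about walkers that we need. Upper bounds on the sparsity index are proved in Section \ref{sec-upper}, and matching examples are constructed in Section \ref{sec-lower}. Section \ref{sec-class} treats the cases in which $r-1$ links suffice. Section \ref{sec-discrete} deals with discrete time, and Section \ref{sec-conclusion} concludes.

\section{Notions and Terminology}
\label{notions}

Let $\V=\{1,\ldots,N\}$ be the set of individuals, also called vertices. A \textit{chain} $\{A(t)\}_{t\geq0}$ consists of $N\times N$ matrices with zero row sums, whose off-diagonal entries $a_{ij}(t)$ are non-negative and locally integrable. It is \textit{bounded} if $\sup_{i,j,t}a_{ij}(t)<\infty$. Opinions follow
\begin{equation}
\dot x(t)=A(t)x(t),
\end{equation}
and $\Phi(t,s)$, $t\geq s$, denotes the state transition matrix, which is stochastic and invertible. We write $\Phi^{A+B}$ for that of chain $\{A(t)+B\}$.

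\subsection{Rank and Sparsity Index}

The dimension of $\{v\in\mathbb R^N:\Phi(t,s)v\to0\text{ as }t\to\infty\}$ does not depend on $s$, and $\Rank(A)$ is defined as $N$ minus this dimension \cite[Section II]{BMSM}. A chain is ergodic if and only if the differences between the rows of $\Phi(t,s)$ tend to zero for every $s$, that is, if and only if its rank is one. It is \textit{class-ergodic} if $\lim_{t\to\infty}\Phi(t,s)$ exists for every $s$.

We use two elementary observations. If $\Rank(A)=r$, then $\Phi(t,s)$ is within $o(1)$ of a matrix of rank $r$ as $t\to\infty$. Conversely, if $\Phi(t_n,0)$ is within $o(1)$ of matrices of rank at most $r$ along some sequence $t_n\to\infty$, then $\Rank(A)\leq r$. The first follows by projecting along the null space. For the second, note that $\|\Phi(t,0)v\|_\infty$ decreases with $t$, and that its limit is a norm on any complement of the null space.

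\begin{definition}
Let $B$ be a time-invariant chain. A pair $(i,j)$ with $i\neq j$ and $b_{ij}>0$ is a \textit{link} of $B$, with \textit{listener} $i$, \textit{speaker} $j$ and \textit{weight} $b_{ij}$. The \textit{sparsity index} $\sigma(A)$ is the least number of links of a time-invariant chain $B$ such that $\{A(t)+B\}$ is ergodic.
\end{definition}

We always have $\sigma(A)\leq N-1$. Indeed, if everybody else listens to individual 1 with unit weight, then all differences of opinion decay at least like $e^{-t}$.

\subsection{Backward Walkers}

To each pair $(i,j)$, $i\neq j$, attach an independent Poisson process of intensity $a_{ij}(t)$. We call it an \textit{$A$-clock}, and call its points \textit{$A$-points}. A \textit{walker} moves backward in time. When it is at $i$ and meets a point of clock $(i,j)$, it jumps to $j$. Let $F_{t,s}(i)$ be the position at time $s$ of the walker started from $i$ at time $t\geq s$. It is standard \cite{HL75,Harris} that
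\begin{equation}
\Prob\big(F_{t,s}(i)=j\big)=\Phi_{ij}(t,s).
\end{equation}
The random maps $F_{t,s}$ of disjoint intervals are independent. Two walkers move independently until they meet, and stay together afterwards. Walkers for $A+B$ are obtained by adding independent $B$-clocks, and their maps are denoted by $F^{A+B}_{t,s}$. Throughout, words such as ``first'' and ``until'' refer to the order in which a walker meets events.

\begin{lemma}
\label{windows}
Suppose that there are $\delta>0$ and infinitely many disjoint windows $[s,t]$, tending to infinity, on each of which $F_{t,s}$ is a constant map with probability at least $\delta$. Then the chain is ergodic.
\end{lemma}
\begin{IEEEproof}
If $[\tau,t]$ contains $k$ of the windows, then $F_{t,\tau}$ is constant with probability at least $1-(1-\delta)^k$. Hence any two rows of $\Phi(t,\tau)$ are within total variation distance $(1-\delta)^k$.
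\end{IEEEproof}

\begin{lemma}
\label{coalesce}
If $\Rank(A)=r$, then $\Prob(|F_{t,s}(\V)|\leq r)\to1$ as $t\to\infty$, for every $s$.
\end{lemma}
\begin{IEEEproof}
Assume $r<N$. Choose $s=\tau_0<\tau_1<\cdots$ such that each $\Phi(\tau_{k+1},\tau_k)$ is entrywise within $1/(2N^2)$ of a matrix of rank $r$. Take any $r+1$ of its rows. They can be labeled $\phi_0,\ldots,\phi_r$ so that $\|\phi_0+\sum_{a\geq1}c_a\phi_a\|_\infty\leq1/(2N)$ for some coefficients $|c_a|\leq1$. Taking the inner product with the stochastic vector $\phi_0$ gives
\begin{equation}
\frac1N\leq\langle\phi_0,\phi_0\rangle\leq\frac1{2N}+\sum_{a=1}^r\langle\phi_0,\phi_a\rangle .
\end{equation}
Thus $\langle\phi_0,\phi_a\rangle\geq1/(2N^2)$ for some $a\geq1$. This inner product is the probability that two independent walkers end at the same vertex, so the corresponding walkers meet in $[\tau_k,\tau_{k+1}]$ with at least this probability. Therefore, as long as more than $r$ vertices are occupied, each interval reduces their number with conditional probability at least $1/(2N^2)$.
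\end{IEEEproof}

\begin{lemma}
\label{persist}
Let $t_n\uparrow\infty$ and $Q\subset\V$. If $\sum_n\big(1-\Phi_{qq}(t_{n+1},t_n)\big)<\infty$ for every $q\in Q$, then $\Rank(A)\geq|Q|$.
\end{lemma}
\begin{IEEEproof}
For $n_0$ large, $\Phi_{qq}(t_n,t_{n_0})\geq3/4$ for all $n\geq n_0$ and $q\in Q$. Hence $\|\Phi(t_n,t_{n_0})v\|_\infty\geq\|v\|_\infty/2$ for every $v$ supported on $Q$.
\end{IEEEproof}

\section{Upper Bounds on the Sparsity Index}
\label{sec-upper}

In this section $\Rank(A)=r\geq2$. We first condition on the $A$-clocks in one window and design links for that realization. The pigeonhole principle then gives one design that works often enough.

\subsection{An Elimination Procedure}

Fix a window $[s,t]$, a realization of the $A$-clocks, and a set $T\subset\V$ of prospective listeners. We call $u\mapsto F_{t,u}(i)$ the \textit{trajectory} with label $i$, and call the map $F_{t,u}$ the \textit{configuration} at time $u$. There are $N^N$ possible configurations.

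The procedure maintains a set of \textit{active} labels. Put $u_0=t$ and $U_0=\V$. Given $u_{l-1}$ and the active set $U_{l-1}$, let $u$ decrease from $u_{l-1}$, and call $u$ \textit{exposed} if $F_{t,u}(U_{l-1})$ meets $T$. Continue until one of the following occurs.
\begin{enumerate}[(a)]
\item The set $F_{t,u}(U_{l-1})$ is a single vertex. The procedure stops and \textit{succeeds}.
\item Time $s$ is reached and (a) does not hold. The procedure stops and fails.
\item Some configuration $\varphi_l$ has been seen, since $u_{l-1}$, on a set $I_l$ of exposed times of total length one. Let $u_l$ be the current time and let $v_l$ be the smallest vertex of $\varphi_l(U_{l-1})\cap T$. Put
\begin{equation}
U_l=\{i\in U_{l-1}:\varphi_l(i)\neq v_l\},\qquad Z_l=\varphi_l(U_l),
\end{equation}
and go on to step $l+1$.
\end{enumerate}
Let $m$ be the number of times that (c) occurs. Let $X$ be the set of all exposed times met before the procedure stops, and $|X|$ its length.

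\begin{lemma}
\label{procedure}
The procedure has the following properties.
\begin{enumerate}[(i)]
\item $m\leq N-1$ and $|X|\leq N^{N+1}$.
\item $v_l\notin Z_l$ and $|Z_l|\geq m+1-l$ for $1\leq l\leq m$.
\item Let $s^*=s+N^{N+2}+1\leq t$. If $|F_{t,s^*}(\V)|\leq r$, then the procedure succeeds for some $T$ with $|T|=r-1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(i) Each occurrence of (c) removes a label. It also leaves one, since otherwise (a) would have occurred. So $m\leq N-1$ and $U_m\neq\emptyset$. In each of the $m+1$ stretches of the procedure, every configuration contributes at most one unit to $|X|$.

(ii) The first claim holds by definition. Pick $i_k\in U_{k-1}\setminus U_k$ for $k\leq m$, and $i_{m+1}\in U_m$. The labels $i_{l+1},\ldots,i_{m+1}$ belong to $U_l$. Suppose that $\varphi_l(i_k)=\varphi_l(i_{k'})$ with $l<k<k'$. Then the two trajectories also coincide on $I_k$, so $\varphi_k(i_{k'})=v_k$. This contradicts $i_{k'}\in U_k$.

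(iii) Group the labels into at most $r$ classes according to their positions at time $s^*$. Trajectories of one class coincide on $[s,s^*]$, and spend more than $N^{N+1}$ units of time at some vertex. Put such a vertex in $T$ for every class but one, and add arbitrary vertices to reach size $r-1$. Suppose that time $s$ is reached. By (i), no label of these classes is still active. All active labels thus lie in the remaining class, and (a) holds.
\end{IEEEproof}

We would like to send the walkers found at $v_l$ to some vertex of $Z_l$. The next lemma shows that few distinct links can serve all the steps.

\begin{lemma}
\label{hitting}
Let $Z_1,\ldots,Z_m\subset\V$ satisfy $|Z_l|\geq m+1-l$, and let $v_1,\ldots,v_m$ take at most $\tau\geq1$ distinct values. Then there are $z_l\in Z_l$ such that the number of distinct pairs $(v_l,z_l)$ is at most $2\sqrt{\tau N}-1$.
\end{lemma}
\begin{IEEEproof}
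Let $H$ contain each vertex independently with probability $p=(\tau N)^{-1/2}$. Take $z_l\in Z_l\cap H$ when possible, and any $z_l\in Z_l$ otherwise. The number of distinct pairs is at most $\tau|H|+|\{l:Z_l\cap H=\emptyset\}|$. The expectation of this quantity is at most
\begin{equation}
\tau pN+\sum_{k\geq1}(1-p)^k=2\sqrt{\tau N}-1 .
\end{equation}
\end{IEEEproof}

\subsection{Arbitrary Chains}

\begin{theorem}
\label{upper}
Let $\{A(t)\}$ be any chain of rank $r\geq2$. There is a set $L$ of at most $2\sqrt{(r-1)N}-1$ pairs, involving at most $r-1$ listeners, such that $\{A(t)+B\}$ is ergodic for every time-invariant chain $B$ whose set of links is $L$.
\end{theorem}
\begin{IEEEproof}
By Lemma \ref{coalesce}, there are infinitely many disjoint windows $[s,t]$ on each of which the hypothesis of Lemma \ref{procedure}(iii) holds with probability at least $3/4$. On that event, use a fixed rule to choose a successful set $T$ and vertices $z_l$ as in Lemma \ref{hitting}, with $\tau=r-1$. Put $L=\{(v_l,z_l):1\leq l\leq m\}$.

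There are at most $2^{N+N^2}$ possible values of $(T,L)$. In each window, one of them is therefore chosen with probability at least
\begin{equation}
\label{delta0}
\delta_0=2^{-1-N-N^2},
\end{equation}
and the same value has this property in infinitely many windows. Fix this value and keep only those windows. No weights have been involved so far.

Let $B$ have link set $L$, total weight $\beta$, and all its weights at least $b$, where $0<b\leq1$. Condition on a realization of the $A$-clocks in a retained window for which $(T,L)$ is chosen. Let $\mathcal E$ be the event that the $B$-clocks have exactly $m$ points in $X$, namely one point of clock $(v_l,z_l)$ in each $I_l$. By Lemma \ref{procedure}(i), the conditional probability of $\mathcal E$ is at least $b^N\exp(-\beta N^{N+1})$.

We claim that on $\mathcal E$ all walkers for $A+B$ started at time $t$ lie, at time $u_l$, on trajectories with labels in $U_l$. This holds for $l=0$. Assume it for $l-1$. A $B$-point at an unexposed time has no effect, because all listeners belong to $T$ and no active trajectory is in $T$. Hence the walkers follow trajectories with labels in $U_{l-1}$ until the $B$-point in $I_l$. At that moment they are in $\varphi_l(U_{l-1})=Z_l\cup\{v_l\}$, and those at $v_l$ jump to $z_l\in Z_l$. All walkers now lie on trajectories with labels in $U_l$, and no other $B$-point affects them until $u_l$. This proves the claim.

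In the same way, the walkers follow trajectories with labels in $U_m$ from $u_m$ until the procedure stops. Since it succeeds, they are then at one vertex. Thus $F^{A+B}_{t,s}$ is constant with probability at least $\delta_0b^N\exp(-\beta N^{N+1})$ in every retained window, and Lemma \ref{windows} applies.
\end{IEEEproof}

Since the rank is the size of the smallest EGC \cite[Theorem 1]{BMSM}, we obtain the following.

\begin{corollary}
Suppose that the smallest EGC of a network has size $r\geq2$. Then fewer than $2\sqrt{(r-1)N}$ arbitrarily weak permanent links reduce this size to one.
\end{corollary}

\subsection{Bounded Chains}

When intensities are bounded, a walker has time to cross two links in a row. The listeners can then share one set of speakers.

\begin{theorem}
\label{upper-b}
If $\{A(t)\}$ is bounded, then Theorem \ref{upper} holds with $|L|\leq r-3+2\sqrt N$.
\end{theorem}
\begin{IEEEproof}
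Let $\Lambda$ bound $\sum_{i\neq j}a_{ij}(t)$. For fixed $T$, count the $A$-points that the procedure meets while it is at exposed times, exposure being evaluated just before the point. The procedure is causal in reversed time. By the compensation formula for Poisson processes and Lemma \ref{procedure}(i), the expected count is at most $\Lambda N^{N+1}$. By Markov's inequality, with probability at least $3/4$ the count is at most $K=2^{N+2}\Lambda N^{N+1}$ for all sets $T$ simultaneously. Then every $I_l$, being cut into at most $K+1$ pieces by $A$-points, contains an interval $J_l$ of length $1/(K+1)$ that is free of $A$-points.

Use the windows of the previous proof. With probability at least $1/2$, the event just described and the hypothesis of Lemma \ref{procedure}(iii) both hold. Choose a successful $T$ and a vertex $o\in T$. Apply Lemma \ref{hitting} with $\tau=1$ to get $z_l\in Z_l$ taking at most $2\sqrt N-1$ values, and put
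\begin{equation}
L=\{(v,o):v\in T\setminus\{o\}\}\cup\{(o,z_l):z_l\neq o\}.
\end{equation}
Then $|L|\leq r-3+2\sqrt N$, and the pigeonhole argument leading to (\ref{delta0}) is unchanged.

Now let $\mathcal E$ prescribe the following $B$-points in $X$, and no others. For each $l$, there is one point of $(v_l,o)$ in the first half of $J_l$ unless $v_l=o$, and one point of $(o,z_l)$ in the second half unless $z_l=o$. The conditional probability of $\mathcal E$ is at least $(b/(2K+2))^{2N}\exp(-\beta N^{N+1})$. As $J_l$ contains no $A$-point, the walkers at $v_l$ are carried to $z_l$. Any other walker either stays at its vertex of $Z_l$ or moves from $o$ to $z_l$. So all walkers leave $J_l$ in $Z_l$, and the proof ends as before.
\end{IEEEproof}

\section{Lower Bounds on the Sparsity Index}
\label{sec-lower}

We now build chains that resist every small set of links. Each camp is given spare rows of individuals. Without added links, the spare rows drain into a main row and do not contribute to the rank. A link that pulls a walker out of the main row, however, lets the chain return that walker to the spare row it came from. The spare row then becomes a camp of its own.

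\subsection{The Construction}

Let $r\geq g\geq2$ and $R\geq1$ be integers with $R(gR+r)\leq N$. Arrange $R(gR+r)$ of the vertices in a grid with $R$ columns. Its rows are the \textit{main rows} $(f,0)$, $1\leq f\leq r$, and the \textit{spare rows} $(f,m)$, $1\leq f\leq g$, $1\leq m\leq R$. The vertex in row $(f,m)$ and column $c$ is written $(f,m,c)$. The rows with first index $f$ form \textit{family} $f$.

A \textit{stage} is a directed graph on $\V$, an arc $i\to j$ meaning that $i$ listens to $j$. In stage $\mathrm{Align}(c)$, every grid vertex outside column $c$ has an arc to the vertex of its own row in column $c$.

To each spare row $(f,m)$ we attach a \textit{phase}. Put $p=y_0=(f,m,m)$, and list the main row $(f,0)$ as $y_1,\ldots,y_R$ with $y_1=(f,0,m)$. Let $C$ be column $m$ with $y_1$ removed, so that $p\in C$. For $1\leq k\leq R$, define two stages:
\begin{itemize}
\item $\mathrm{Move}(k)$ has the arc $y_{k-1}\to y_k$, and an arc to $p$ from every vertex outside $C\cup\{y_{k-1},y_k\}$;
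\item $\mathrm{Sweep}(k)$ has an arc to $p$ from every vertex outside $C\cup\{y_k\}$.
\end{itemize}
The phase is the sequence
\begin{equation}
\mathrm{Align}(m),\ \mathrm{Move}(1),\ \mathrm{Sweep}(1),\ \ldots,\ \mathrm{Move}(R),\ \mathrm{Sweep}(R).
\end{equation}
A \textit{round} consists of all $gR$ phases in a fixed order, followed by $\mathrm{Align}(1)$. In every stage, out-degrees are at most one and paths have length at most two.

The chain is made of rounds $n=1,2,\ldots$, round $n$ occupying an interval $[t_n,t_{n+1}]$. In round $n$, each stage is held for $n$ units of time, with weight $\lambda_n$ on its arcs. The stages of a round are played in reverse order, so that a walker meets them in the order listed. The \textit{slow} chain has $\lambda_n=1$, and the \textit{fast} chain has $\lambda_n=n^3$.

\begin{lemma}
\label{rank-r}
The slow and the fast chain both have rank $r$.
\end{lemma}
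\begin{IEEEproof}
Except with probability $O(ne^{-n})$, every walker in round $n$ reaches the end of its path in every stage. Assume this. The opening $\mathrm{Align}(m)$ and $\mathrm{Move}(1)$ bring all walkers into the grid, and every later phase begins by aligning them in column $m$. During phase $(f,m)$, walkers at $p$ or $y_1$ travel along the main row $(f,0)$, and the others in column $m$ do not move. Hence walkers never leave main rows, and each spare row is emptied in its own phase and not refilled.

So all walkers end in $Q=\{(f,0,1):1\leq f\leq r\}$, and a walker started in $Q$ returns to its starting vertex. The first fact shows that $\Phi(t_{n+1},0)$ is within $o(1)$ of a matrix of rank at most $r$, so the rank is at most $r$. The second fact and Lemma \ref{persist} show that it is at least $r$.
\end{IEEEproof}

Fix a time-invariant chain $B$ and a family $f\leq g$. For the slow chain, call every link of $B$ \textit{relevant}. For the fast chain, call a link relevant if its listener is in row $(f,0)$. An index $m\in\{1,\ldots,R\}$ is \textit{blocked} for $f$ if row $(f,m)$ contains a listener, or if column $m$ contains the speaker of a relevant link.

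\begin{lemma}
\label{survive}
If some index is not blocked for $f$, then family $f$ contains a vertex $q$ such that $\Phi^{A+B}_{qq}(t_{n+1},t_n)\geq1-O(n^{-2})$, with a constant that may depend on $B$ and $N$.
\end{lemma}
\begin{IEEEproof}
If row $(f,0)$ contains no listener, take $q=(f,0,1)$. The walker stays in this row as in Lemma \ref{rank-r}, and $B$ never acts on it.

Otherwise, let $m$ be an unblocked index and take $q=(f,m,1)$. Row $(f,m)$ contains no listener. In any phase other than $(f,m)$, a walker in this row is aligned and then rests at a vertex with no outgoing arc. It thus suffices to show that a walker at $p$ at the start of $\mathrm{Move}(1)$ of phase $(f,m)$ is at $p$ when that phase ends, with probability $1-O(n^{-2})$.

Let $y_k$ be the first listener in the list $y_1,\ldots,y_R$. Except with exponentially small probability, the walker is at $y_{k-1}$ when $\mathrm{Move}(k)$ begins. Let $D$ be the set of speakers of relevant links, and put
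\begin{equation}
\Omega=D\cup\{p,y_{k-1},y_k\}.
\end{equation}
Since $m$ is not blocked, $D\cap C=\emptyset$. In $\mathrm{Move}(k)$ and $\mathrm{Sweep}(k)$, every vertex of $\Omega\setminus\{p,y_k\}$ therefore has an outgoing arc, and all arcs end at $p$ or $y_k$. We claim that the walker stays in $\Omega$ during these two stages, with probability $1-O(n^{-2})$.

For the slow chain this holds surely, since every $B$-jump lands in $D$. For the fast chain, call a $B$-jump \textit{premature} if it starts from a vertex that has an outgoing arc in the current stage. Let $\beta$ be the total weight of $B$. At the start of a stage, and after each $B$-jump, at most two $A$-jumps bring the walker to a vertex without an outgoing arc. Each of them is preempted by a $B$-jump with probability at most $\beta/\lambda_n$. The expected number of $B$-jumps in a stage is at most $\beta n$. Thus a premature jump occurs in a given stage with probability at most
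\begin{equation}
2\beta(1+\beta n)/\lambda_n=O(n^{-2}).
\end{equation}
A $B$-jump from $\Omega$ that is not premature starts at $y_k$, because $p$ is not a listener. It uses a relevant link and lands in $D$. This proves the claim.

In $\mathrm{Sweep}(k)$, vertex $p$ is absorbing. Every vertex of $\Omega\setminus\{p,y_k\}$ has an arc to $p$ of weight at least one, and $y_k$ has a link to such a vertex. So from any vertex of $\Omega$, the walker reaches $p$ within one unit of time with a probability bounded below independently of $n$. With probability $1-O(n^{-2})$ it is at $p$ when $\mathrm{Sweep}(k)$ ends. Vertex $p$ has no outgoing arc in the remaining stages of the phase, so the walker stays there.
\end{IEEEproof}

\subsection{Sharpness of the Upper Bounds}

\begin{theorem}
\label{lower}
Let $2\leq r\leq N$.
\begin{enumerate}[(i)]
\item Some chain of rank $r$ has $\sigma(A)\geq\sqrt{(r-1)N/12}$. Moreover, $\sigma(A)\geq(r-1)R$ can be achieved for every integer $R\geq1$ with $rR(R+1)\leq N$.
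\item Some chain of rank $r$ with off-diagonal entries in $\{0,1\}$ has $\sigma(A)\geq(r+\sqrt N)/8$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Consider first the time-invariant chain in which individuals $1,\ldots,r$ listen to nobody and the others listen to individual 1 with unit weight. It has rank $r$. Its sparsity index is at least $r-1$, since two individuals who listen to nobody cannot be brought to agreement.

(i) Take the fast chain with $g=r$. A link can block an index for $f$ only if its listener is in family $f$, and it then blocks at most one. Suppose that two families each contain the listeners of fewer than $R$ links. Lemma \ref{survive} applies to both, and Lemma \ref{persist} gives $\Rank(A+B)\geq2$. Hence $\sigma(A)\geq(r-1)R$.

Now let $R\geq0$ be maximal with $rR(R+1)\leq N$, and put $R_+=\max\{R,1\}$. One of the two chains has $\sigma(A)\geq(r-1)R_+$. By maximality, $N/r<(R+1)(R+2)\leq6R_+^2$. Since $r\leq2(r-1)$, it follows that $(r-1)R_+\geq\sqrt{(r-1)N/12}$.

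(ii) Put $R=\lfloor\sqrt{N/3}\rfloor$. If $r\leq R$, then $R(2R+r)\leq N$, and we may take the slow chain with $g=2$. Each link blocks at most two indices for a given family. With fewer than $R/2$ links, Lemma \ref{survive} applies to both families, so $\sigma(A)\geq R/2$. If $r>R$, then $r-1\geq R/2$. In either case, the slow chain or the time-invariant one achieves $S=\max\{r-1,R/2\}\geq1$. Finally, $r\leq2S$ and $\sqrt N\leq\sqrt3(2S+1)\leq3\sqrt3\,S$, so $r+\sqrt N\leq8S$.
\end{IEEEproof}

\begin{corollary}
As $N\to\infty$, the largest sparsity index of a chain of rank two lies between $(1-o(1))\sqrt{N/2}$ and $2\sqrt N$.
\end{corollary}

\begin{remark}
\label{one-link}
In the other direction, the rank gives no information: for every $2\leq r\leq N-1$, some bounded chain of rank $r$ has $\sigma(A)=1$. Let individual $N$ listen to nobody, and let $r+1,\ldots,N-1$ listen to $N$ at all times. On $\{1,\ldots,r\}$, use rounds as above, with unit weights and the single-arc stages
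\begin{equation}
r-1\to r,\quad r-2\to r-1,\quad\ldots,\quad1\to2,\quad r\to1 .
\end{equation}
Up to exponentially small errors, a round maps $\{1,\ldots,r\}$ onto $\{1,\ldots,r-1\}$ and permutes the latter set cyclically. As in Lemma \ref{rank-r}, applied to blocks of $r-1$ rounds, the rank is $r$. Within such a block, every walker in $\{1,\ldots,r\}$ spends most of a stage at vertex 1. The single link $(1,N)$ therefore sends all walkers to $N$ with probability tending to one, and Lemma \ref{windows} applies.
\end{remark}

\section{Cases in Which the Rank Suffices}
\label{sec-class}

The examples of Section \ref{sec-lower} use two features: the camps keep moving, and the added links are always on. If either feature is removed, $r-1$ links are enough.

\subsection{Class-Ergodic Chains}

This class contains all time-invariant chains, all cut-balanced chains \cite{HT13}, and all chains in Class $\mathcal P^*$ \cite[Theorem 4]{BMSM}. We use the following result of \cite[Theorem 2 and Lemma 7]{BMSM}. As $t\to\infty$, the convex hull of the rows of $\Phi(t,0)$ decreases to a polytope with exactly $\Rank(A)$ vertices, and these vertices are linearly independent.

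\begin{theorem}
\label{class}
If $\{A(t)\}$ is class-ergodic, then $\sigma(A)=\Rank(A)-1$.
\end{theorem}
\begin{IEEEproof}
Let $r=\Rank(A)\geq2$, the case $r=1$ being trivial. Let $w^1,\ldots,w^r$ be the vertices of the limiting polytope, and let $K_f$ be the set of individuals whose row in $\lim_t\Phi(t,0)$ is $w^f$. These sets are non-empty and disjoint.

We first show that walkers rarely leave them. Choose $h$ with $\langle w^f,h\rangle=1$ and $\langle w^{f'},h\rangle=0$ for $f'\neq f$, and put $\xi(u)=\Phi(u,0)h$. For some $\theta>0$, the limit of $\xi_i(u)$ equals one on $K_f$ and is at most $1-2\theta$ elsewhere. Given $\eta>0$, for $s$ large and all $u\geq s$ we thus have $|\xi_i(u)-1|\leq\eta$ on $K_f$ and $\xi_i(u)\leq1-\theta$ elsewhere. The value of $\xi$ at the position of a walker is a bounded martingale. By optional stopping, a walker started in $K_f$ at any time $t\geq s$ leaves $K_f$ during $[s,t]$ with probability at most $2\eta/\theta$. Hence these exit probabilities are bounded, uniformly in $t$ and $f$, by some $\epsilon(s)\to0$.

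If $B$ has fewer than $r-1$ links, then two of the sets $K_f$ contain no listener. Walkers for $A+B$ started in these sets stay in them during $[s,t]$ with probability at least $1-\epsilon(s)$. So $A+B$ is not ergodic, and $\sigma(A)\geq r-1$.

For the converse, take disjoint windows $[s,t]$, with $s$ large and $t-s$ large, on each of which the following holds with probability at least $1/2$: we have $|F_{t,s+N}(\V)|\leq r$, and for every $f$ a chosen trajectory started in $K_f$ stays there. On this event, every trajectory coincides on $[s,s+N]$ with one of the $r$ chosen ones. The chosen trajectory in $K_f$ spends at least one unit of that interval at some vertex $v_f\in K_f$. As in Theorem \ref{upper}, one value of $(v_2,\ldots,v_r)$ occurs with probability bounded below in infinitely many windows. Fix $z\in K_1$, and let $B$ have the links $(v_f,z)$, $2\leq f\leq r$. In each of these windows, a walker for $A+B$ visits $K_1$ with probability bounded below, whatever its starting vertex.

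Let $x$ solve $\dot x=(A+B)x$. As $K_1$ contains no listener, for $i\in K_1$ we have
\begin{equation}
\big|x_i(t)-(\Phi(t,s)x(s))_i\big|\leq2\epsilon(s)\|x(s)\|_\infty .
\end{equation}
The rows of $\Phi(t,s)=\Phi(t,0)\Phi(s,0)^{-1}$ indexed by $K_1$ have a common limit. Letting $t\to\infty$ and then $s\to\infty$, we see that all opinions in $K_1$ converge to one value $x^*$. For any $i$, the walker for $A+B$ started from $i$ at time $t$ visits $K_1$ during $[s,t]$ with probability tending to one. Stopping it at its first visit gives
\begin{equation}
\limsup_{t\to\infty}|x_i(t)-x^*|\leq\sup_{u\geq s}\max_{j\in K_1}|x_j(u)-x^*| ,
\end{equation}
and the right side tends to zero with $s\to\infty$. Thus $A+B$ is ergodic.
\end{IEEEproof}

\subsection{Links That Can Be Switched Off}

\begin{proposition}
\label{switch}
For every chain $\{A(t)\}$ of rank $r$, there are a fixed set $L$ of at most $r-1$ pairs and a chain $\{B(t)\}$, with weights in $\{0,1\}$ on $L$ and zero on all other pairs, such that $\{A(t)+B(t)\}$ is ergodic.
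\end{proposition}
\begin{IEEEproof}
Take disjoint windows $[s,t]$ with $\Prob(|F_{t,s+1}(\V)|\leq r)\geq1/2$. On this event, some configuration $\varphi$ with $|\varphi(\V)|\leq r$ is held on a set $I\subset[s,s+1]$ of length at least $N^{-N}$. Choose $z\in\varphi(\V)$, and let $L=\{(v,z):v\in\varphi(\V)\setminus\{z\}\}$. One value of $L$ occurs with probability bounded below in infinitely many windows. Switch its links on during the intervals $[s,s+1]$ of those windows only. With conditional probability bounded below, each link has exactly one point in the window, and that point is in $I$. All walkers then join a trajectory that sits at $z$ on $I$, and Lemma \ref{windows} applies.
\end{IEEEproof}

\section{Discrete Time Analysis}
\label{sec-discrete}

Now let $\{A(t)\}$ be a sequence of stochastic matrices, and $\Phi(t,s)=A(t-1)\cdots A(s)$. The dimension of the null space at time $s$ is non-increasing in $s$, and the rank is $N$ minus its limit \cite[Section VIII]{BMSM}. Permanent links are described by an intensity matrix $B$ with diagonal entries greater than $-1$, and they act after each update:
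\begin{equation}
\label{discrete}
x(t+1)=(I+B)A(t)x(t).
\end{equation}
The sparsity index is the least number of links for which (\ref{discrete}) is ergodic.

\begin{theorem}
For $2\leq r\leq N$, the largest sparsity index of a discrete time chain of rank $r$ lies between $\sqrt{(r-1)N/12}$ and $2\sqrt{(r-1)N}-1$.
\end{theorem}
\begin{IEEEproof}
For each $t$, let every vertex $i$ independently pick $j$ with probability $a_{ij}(t)$. These choices define the walkers. A walker for (\ref{discrete}) makes a move drawn from $I+B$, called a $B$-move, before each such step. Lemmas \ref{windows}--\ref{persist} hold with the same proofs, because the null space has dimension at least $N-r$ at every time.

For the upper bound, modify the elimination procedure so that case (c) occurs at every exposed integer time. There are then at most $N-1$ exposed times, and Lemma \ref{procedure}(ii) is unchanged. Part (iii) holds with $s^*=s+N^2$, since each class visits some vertex at least $N$ times. Let $\mathcal E$ be the event that at the $l$th exposed time the $B$-move sends $v_l$ to $z_l$ and fixes all other vertices, for every $l$. Its conditional probability is at least $b^{N^2}$, where $b$ is the least positive entry of $I+B$. The rest of the proof of Theorem \ref{upper} applies.

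For the lower bound, replace each stage of round $n$ by $n$ copies of the $0$--$1$ matrix that sends every vertex to the end of its path in that stage. Lemma \ref{rank-r} then holds with no error terms. In $\mathrm{Move}(k)$ and $\mathrm{Sweep}(k)$ of the proof of Lemma \ref{survive}, the walker is at $p$, $y_{k-1}$ or $y_k$ whenever it makes a $B$-move. Only $y_k$ is a listener, so no jump is premature. Lemma \ref{survive} therefore holds as for the fast chain, and the count in Theorem \ref{lower}(i) is unchanged. In the time-invariant example used there, individuals $r+1,\ldots,N$ now copy individual 1.
\end{IEEEproof}

\section{Conclusion}
\label{conclusion}
\label{sec-conclusion}

We have determined how the sparsest time-invariant repair of a non-ergodic chain depends on its rank. The sparsity index equals $r-1$ for class-ergodic chains. For general chains it can be as small as one, and its largest value is of order $\sqrt{(r-1)N}$, or of order $r+\sqrt N$ when intensities are bounded. In every case $r-1$ listeners suffice. The excess over $r-1$ links is entirely due to their permanence, as Proposition \ref{switch} shows.

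Some questions remain. Our upper and lower constants differ by a factor of $2\sqrt2$ for rank two, and we do not know the exact one. The links of Theorem \ref{upper} are selected by a pigeonhole argument over infinitely many windows, so the proof is not an algorithm. It would be useful to find them efficiently for chains that have a finite description. Finally, if every added link must be reciprocal, then speakers become listeners and the elimination procedure no longer applies. The lower bounds remain valid up to a factor of two, but we do not know whether the square-root law does.

\end{document}
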